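# The Morita classes and orthogonal splittings of lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Kupers, Miller and Patzt that all Morita classes are nonzero. For $k\ge2$, the image of the $k$-th Morita class in the homology of $\mathrm{GL}_{2k+2}(\mathbb Z)$ is represented by an explicit torus of Euclidean lattices. Exactly one of these lattices splits orthogonally into summands of ranks $2k$ and $2$, and counting such splittings is a cocycle. The same count over the Eisenstein integers detects the first Morita class.

## 1. Introduction

Let $F_{2k+2}$ be the free group on $x_1,\dots,x_{2k},y,z$. Define a homomorphism $\phi\colon \mathbb Z^{2k}\times\mathbb Z^{2k}\to\mathrm{Aut}(F_{2k+2})$ by
$$\phi(l,r)\colon\quad x_i\mapsto y^{l_i}x_iz^{r_i},\qquad y\mapsto y,\qquad z\mapsto z .$$
The *Morita class* is the image of the fundamental class of the torus $B\mathbb Z^{4k}$:
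$$\mu_k=\phi_*[\mathbb Z^{4k}]\in H_{4k}(\mathrm{Aut}(F_{2k+2});\mathbb Z).$$
The rational classes were introduced by Morita [M]. This description of them is due to Conant, Hatcher, Kassabov and Vogtmann [CHKV], and it is the definition used in [KMP].

**Theorem.**

1. *For $k\ge2$, some class in $H^{4k}(\mathrm{GL}_{2k+2}(\mathbb Z);\mathbb Z)$ takes the value $1$ on the image of $\mu_k$ under abelianisation. In particular, this image is nonzero in $H_{4k}(\mathrm{GL}_{2k+2}(\mathbb Z);\mathbb Q)$.*
2. *For every $k\ge1$, the class $\mu_k$ is nonzero in $H_{4k}(\mathrm{Aut}(F_{2k+2});\mathbb Q)$, and its image in $H_{4k}(\mathrm{Out}(F_{2k+2});\mathbb Q)$ is nonzero.*

**Previous results.** The nonvanishing of $\mu_1$, $\mu_2$ and $\mu_3$ is due to Morita [M], Conant–Vogtmann [CV] and Gray [G], respectively. The rational statements for all $k$ are Theorem A of Kupers, Miller and Patzt [KMP], whose proof is the only one I know of. They observe that $\mu_k$ maps to the fundamental class of the unipotent radical of a parabolic subgroup. They detect that class using Borel–Serre and Bieri–Eckmann duality, Reeder's description of restriction to parabolic subgroups, a comparison of spectral sequences, and the Hopf algebra structure on Steinberg homology [AMP]. The image of $\mu_1$ in $H_4(\mathrm{GL}_4(\mathbb Z);\mathbb Q)$ is zero, so for $k=1$ they rely on the earlier work.

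**What is new.**

* The proof uses only linear algebra, cellular homology and covering spaces. It needs no duality theorem, Steinberg module, spectral sequence, Hopf algebra or reduction theory.
* The case $k=1$ is proved by hand from the same proposition as the other cases.
* Part 1 is integral. For $k\ge 2$ it shows that $\mu_k$ generates an infinite cyclic direct summand of the integral homology of each of $\mathrm{Aut}(F_{2k+2})$, $\mathrm{Out}(F_{2k+2})$ and $\mathrm{GL}_{2k+2}(\mathbb Z)$. Hence it is also nonzero modulo every prime.

**Sources of the ideas.** The passage to the unipotent radical is taken from [KMP]. Intersecting unipotent cycles with the cycles of Levi subgroups, in suitable arithmetic subgroups of finite index, goes back to Ash [A] and Ash–Borel [AB]. Here we must work in the full group, where intersection points could cancel, so we choose the torus to have only one. The short-vector argument that verifies this is the one Eichler and Kneser used for the uniqueness of orthogonal decompositions; see [K]. The representations in Section 4 are of the kind studied by Grunewald and Lubotzky [GL]. No result of these papers is used below.

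## 2. A cocycle that counts orthogonal splittings

Let $a>b\ge1$, let $n=a+b$, and let $\omega=e^{2\pi i/3}$. We treat two cases together:

* **Real case:** $R=\mathbb Z$, $K=\mathbb R$, and $a,b$ are even.
* **Complex case:** $R=\mathbb Z[\omega]$ and $K=\mathbb C$.

The complex case is needed only for $\mu_1$. In both cases $R$ is discrete in $K$, its nonzero elements have absolute value at least $1$, and its units have absolute value $1$.

Let $M$ be the space of $a\times b$ matrices over $K$, let $d=\dim_{\mathbb R}M$, and fix an orientation of $M$. Let $\Lambda\cong\mathbb Z^d$ be the lattice of matrices with entries in $R$. Put $\Gamma=\mathrm{GL}_n(R)/R^\times$, and consider the injective homomorphism
$$u\colon\Lambda\to\Gamma,\qquad u(t)=\begin{pmatrix}I_a&t\\0&I_b\end{pmatrix}.$$

**Proposition.** *There is a class $c\in H^d(\Gamma;\mathbb Z)$ with $\langle c,u_*[\Lambda]\rangle=1$.*

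Let $V$ be the real vector space of Hermitian forms on $K^n$, taken conjugate-linear in the first variable. In the real case these are the symmetric bilinear forms. We write $q(v)$ for $q(v,v)$. The group $\Gamma$ acts on $V$ by $(gq)(v)=q(g^{-1}v)$. It preserves the open convex set $X\subset V$ of positive definite forms.

A *splitting* is a pair $s=(A,B)$ of free submodules, of ranks $a$ and $b$, such that $R^n=A\oplus B$. There are countably many splittings. The standard one is $s_0=(R^a\oplus0,\ 0\oplus R^b)$. Bases $(\alpha_i)$ of $A$ and $(\beta_j)$ of $B$ give a surjective real-linear map
$$f_s\colon V\to M,\qquad f_s(q)=\big(q(\alpha_i,\beta_j)\big)_{i,j}.$$
Its kernel $W_s$, the *wall* of $s$, consists of the forms for which $A$ and $B$ are orthogonal. It has codimension $d$. The group $\Gamma$ permutes the walls, so it acts on
$$Y=X\smallsetminus\bigcup_sW_s .$$

### Step 1. A torus that meets the walls once

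Define a positive definite form on $K^a$ by
$$Q(v)=|v_1|^2+\dots+|v_a|^2+|v_1+\dots+v_a|^2 .$$
For $t\in M$, define $q_t\in X$ by
$$q_t\big((v,w)\big)=Q(v-tw)+2|w|^2\qquad(v\in K^a,\ w\in K^b).$$
Then $q_{t+m}=u(m)q_t$ for $m\in\Lambda$.

**Lemma 1.** *If $q_t\in W_s$, then $t\in\Lambda$ and $s=u(t)s_0$.*

*Proof.* The form $q_t$ is at least $2$ on every nonzero vector $(v,w)\in R^n$. This is clear if $w\neq0$. If $w=0$, at least two of the $a+1$ terms of $Q(v)$ are nonzero, and each nonzero term is at least $1$.

The first $a$ standard basis vectors satisfy
$$q_t(e_i)=2,\qquad q_t(e_i,e_j)=1\quad(i\ne j).$$
Let $s=(A,B)$, and write $e_i=\alpha+\beta$ with $\alpha\in A$ and $\beta\in B$. By orthogonality $2=q_t(\alpha)+q_t(\beta)$, so $\alpha=0$ or $\beta=0$. Thus each of $e_1,\dots,e_a$ lies in $A$ or in $B$. No two of them are orthogonal, so they all lie in the same summand. Since $a>b$, that summand is $A$. As $A$ has rank $a$, we get $A=R^a\oplus0$.

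The orthogonal complement of $A$ is $\{(tw,w):w\in K^b\}$, and it contains $B$. Being a complement of $A$ in $R^n$, the module $B$ projects onto $R^b$. So $B=\{(tw,w):w\in R^b\}$, and $t$ has entries in $R$. ∎

### Step 2. Linking with the walls

**Lemma 2.**

1. *A compact set $C\subset X$ meets $W_s$ for only finitely many $s$.*
2. *$Y$ is nonempty, and every map $S^i\to Y$ with $i\le d-2$ extends over the disc.*

*Proof.* (1) Choose $\kappa$ such that $\kappa^{-1}|v|^2\le q(v)\le\kappa|v|^2$ for all $q\in C$ and $v\in K^n$. A splitting $s=(A,B)$ is determined by the projection $\pi$ onto $A$ along $B$, which is a matrix over $R$. If $q\in C\cap W_s$, then $q(\pi v)\le q(v)$, so $|\pi v|\le\kappa|v|$ for all $v$. Only finitely many matrices over $R$ satisfy this bound.

(2) Countably many proper subspaces of $V$ cannot cover the open set $X$, so $Y\ne\emptyset$. By (1), $Y$ is open in $V$. After a homotopy, we may therefore assume that the given map is affine on each simplex of a triangulation of $S^i$.

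The image $\Delta$ of a simplex spans a linear subspace of dimension at most $i+1<d$. Hence each $W_s+\operatorname{span}\Delta$ is a proper subspace of $V$. Choose $p\in X$ outside all of these subspaces. The straight-line cone from $p$ on the given map lies in $X$ by convexity, and it misses every wall by the choice of $p$. ∎

Define the linking number with $W_s$ to be
$$\ell_s=(f_s)_*\colon H_{d-1}(Y;\mathbb Z)\longrightarrow H_{d-1}(M\smallsetminus0;\mathbb Z)=\mathbb Z .$$
It does not depend on the bases of $A$ and $B$. Indeed, changing them composes $f_s$ with a map $m\mapsto P^*mP'$, where $P\in\mathrm{GL}_a(R)$ and $P'\in\mathrm{GL}_b(R)$. In the complex case this map is complex-linear. In the real case its determinant is
$$(\det P)^b(\det P')^a=1, \tag{1}$$
because $a$ and $b$ are even. In both cases it preserves the orientation of $M$.

A cycle in $Y$ lies in a compact convex set $C\subset X$, and $\ell_s$ vanishes on the cycle whenever $W_s$ misses $C$. By Lemma 2(1), the sum
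$$\ell=\sum_s\ell_s\colon H_{d-1}(Y;\mathbb Z)\to\mathbb Z$$
is therefore well defined. An element $g\in\mathrm{GL}_n(R)$ carries bases for $s$ to bases for $gs$, and with these bases $f_{gs}(gq)=f_s(q)$. Hence $\ell$ is $\Gamma$-invariant.

### Step 3. Proof of the Proposition

Choose a basis $m_1,\dots,m_d$ of $\Lambda$, and tile $M$ by the $\Lambda$-translates of
$$\Pi=\Big\{\sum\theta_im_i:\ |\theta_i|\le\tfrac12\Big\}.$$
The $(d-1)$-skeleton of this tiling misses $\Lambda$, and $\Pi\cap\Lambda=\{0\}$. The torus $T=M/\Lambda$ becomes a CW complex with a single $d$-cell.

Using a mapping cylinder, choose a CW model of $B\Gamma$ that contains $T$ as a subcomplex, with the inclusion inducing $u$. Let $E$ be its universal cover. The preimage of $T$ in $E$ is $\Gamma\times_\Lambda M$. The formula $(g,t)\mapsto gq_t$ defines an equivariant map from this preimage to $X$. By Lemma 1 it sends the $(d-1)$-skeleton into $Y$.

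The group $\Gamma$ permutes the cells of $E$ freely. By Lemma 2(2), we can extend the map on that skeleton, one orbit of cells at a time in order of dimension, to an equivariant map
$$h\colon E^{(d-1)}\to Y .$$

The boundary of a cellular $d$-chain $\sigma$ of $E$ is a cellular cycle in $E^{(d-1)}$, so we may put
$$c(\sigma)=\ell\big(h_*[\partial\sigma]\big).$$
This cochain is $\Gamma$-invariant, and it is a cocycle because $\partial\partial=0$. It defines a class $c\in H^d(\Gamma;\mathbb Z)$.

The value of this class on $[T]$ is $c(\Pi)$, the value of $\ell$ on the sphere $\partial\Pi\to Y$, $t\mapsto q_t$. If $s\ne s_0$, then by Lemma 1 the whole disc $\{q_t:t\in\Pi\}$ misses $W_s$, so $\ell_s$ contributes $0$. For $s_0$, with the standard bases,
$$f_{s_0}(q_t)=-Qt,$$
where $Q$ also denotes the Gram matrix of the form $Q$. This is an invertible linear function of $t$, so $\ell_{s_0}$ contributes $\pm1$. Replacing $c$ by $-c$ if necessary proves the Proposition. ∎

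## 3. Proof of the Theorem for $k\ge2$

Take the real case with $(a,b)=(2k,2)$. The condition $a>b$ is exactly $k\ge2$.

Let $t\in\Lambda$ be the matrix with columns $l$ and $r$. In the basis $x_1,\dots,x_{2k},y,z$, the abelianisation of $\phi(l,r)$ is
$$\begin{pmatrix}I_{2k}&0\\ t^{\mathsf T}&I_2\end{pmatrix},$$
whose inverse transpose is $u(-t)$. Pull $c$ back along the homomorphism $\mathrm{GL}_{2k+2}(\mathbb Z)\to\Gamma$ given by inverse transpose. By the Proposition, the resulting class takes the value $\pm1$ on the image of $\mu_k$. This proves part 1.

Abelianisation factors through $\mathrm{Out}(F_{2k+2})$, so part 2 follows for $k\geq 2$. ∎

## 4. Proof of the Theorem for $k=1$

Take the complex case with $(a,b)=(2,1)$, so that $\Lambda=R^2$ and $d=4$. Write $F=F_4$, $x_3=y$, $x_4=z$ and $G=\mathrm{Out}(F)$. We replace the abelianisation of $F$ by its first homology twisted by a cubic character.

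**The representations.** Let $\Xi$ be the finite set of nontrivial homomorphisms $\chi\colon F\to\{1,\omega,\bar\omega\}$. The group $G$ acts on $\Xi$ by $\alpha\chi=\chi\circ\alpha^{-1}$. The action is transitive, because $\mathrm{GL}_4(\mathbb Z)$ is transitive on $\mathbb F_3^4\smallsetminus0$.

For $\chi\in\Xi$, let $D_\chi\colon F\to R^4$ be the crossed homomorphism determined by
$$D_\chi(x_i)=e_i,\qquad D_\chi(ww')=D_\chi(w)+\chi(w)D_\chi(w').$$
Let $\partial_\chi\colon R^4\to R$ be the linear map $e_i\mapsto\chi(x_i)-1$, so that $\partial_\chi D_\chi(w)=\chi(w)-1$. The twisted homology is $N_\chi=\ker\partial_\chi$. It is free of rank $3$, since $R$ is a principal ideal domain and $\partial_\chi\neq0$.

For $\alpha\in\mathrm{Aut}(F)$, the linear map $e_i\mapsto D_{\alpha\chi}(\alpha x_i)$ sends $D_\chi(w)$ to $D_{\alpha\chi}(\alpha w)$ for every $w\in F$. These maps are therefore compatible with composition, and they restrict to isomorphisms $N_\chi\to N_{\alpha\chi}$. Conjugation by $g\in F$ induces
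$$v\mapsto\chi(g)v-\partial_\chi(v)D_\chi(g),$$
which is a scalar on $N_\chi$. So a basis of $N_\chi$ gives a homomorphism
$$\rho_\chi\colon G_\chi\to\Gamma=\mathrm{GL}_3(R)/R^\times$$
on the stabiliser of $\chi$. The class $\rho_\chi^*c$ does not depend on the basis, since inner automorphisms act trivially on cohomology.

**The transfer.** Let $\widetilde B\to BG$ be the connected finite cover with fibre $\Xi$. It is a classifying space for each $G_\chi$. The isomorphisms $N_\chi\to N_{\alpha\chi}$ show that the classes $\rho_\chi^*c$ all define the same class $\tilde c\in H^4(\widetilde B;\mathbb Z)$.

Let $U=\mathbb Z^4$ act on $\Xi$ through $\phi$, with stabilisers $U_\chi$. The image $\bar\mu_1\in H_4(G;\mathbb Z)$ of $\mu_1$ is represented by the torus $\mathbb R^4/U$. Its transfer to $\widetilde B$ is represented by the pulled-back cover of this torus. That cover consists of one torus $\mathbb R^4/U_\chi$ for each $U$-orbit in $\Xi$, each oriented by $\mathbb R^4$. Hence
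$$\langle\tilde c,\operatorname{tr}\bar\mu_1\rangle=\sum_{\chi\in U\backslash\Xi}\big\langle c,(\rho_\chi\phi)_*[U_\chi]\big\rangle. \tag{2}$$

**The terms.** A term of (2) is zero if $\rho_\chi\phi$ is not injective on $U_\chi$. In that case the map factors through an abelian group of rank at most $3$, whose rational $H_4$ vanishes.

If $\chi(y)\ne1$, then $D_\chi(y^3)=0$, so the automorphism $x_1\mapsto y^3x_1$ fixes $\chi$ and acts trivially on $N_\chi$. If $\chi(z)\neq1$, the same holds for $x_1\mapsto x_1z^3$. These terms are zero.

Now suppose $\chi(y)=\chi(z)=1$, and put $\chi_i=\chi(x_i)$. Then $U_\chi=U$. The automorphism $\phi(l,r)$ fixes $e_3$ and $e_4$, and sends
$$e_i\mapsto e_i+l_ie_3+\chi_ir_ie_4\qquad(i=1,2).$$
The module $N_\chi$ has a basis $e_3,\ e_4,\ v_1e_1+v_2e_2$, where $(v_1,v_2)$ generates the solutions of
$$(\chi_1-1)v_1+(\chi_2-1)v_2=0.$$
In this basis,
$$\rho_\chi\phi(l,r)=u(t),\qquad t=\begin{pmatrix}v_1l_1+v_2l_2\\ \chi_1v_1r_1+\chi_2v_2r_2\end{pmatrix}.$$
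If $\chi_1=1$, $\chi_2=1$ or $\chi_1=\chi_2$, we may take $(v_1,v_2)$ to be $(1,0)$, $(0,1)$ or $(1,-1)$, respectively. Then $(l,r)\mapsto t$ is not injective, and the term is zero.

Exactly two characters remain, namely $(\chi_1,\chi_2)=(\zeta,\bar\zeta)$ with $\zeta\in\{\omega,\bar\omega\}$. For these we may take $(v_1,v_2)=(1,\zeta)$, which gives
$$t=\begin{pmatrix}l_1+\zeta l_2\\ \zeta r_1+r_2\end{pmatrix}.$$
For either value of $\zeta$ this is an isomorphism $U\to\Lambda$, so the term is $\pm1$ by the Proposition. The two isomorphisms differ by complex conjugation of $\mathbb C^2$, which preserves orientation. The two terms are therefore equal, and the sum (2) is $\pm2$.

Thus $\bar\mu_1$ is rationally nonzero, and so is $\mu_1$. This completes the proof of the Theorem. ∎

## 5. Twisted coefficients

The same argument proves Theorem B of [KMP]. Take $R=\mathbb Z$, but let $a>b$ both be odd. Since $n$ is even, $\det$ is defined on $\Gamma$.

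In defining $f_s$, allow only bases of $A$ and $B$ whose concatenation has determinant $+1$. A change of such bases has $\det P=\det P'$, so equation (1) still holds and $\ell_s$ is well defined. Negating one basis vector of $A$ reverses the orientation of $M$, because $b$ is odd. It follows that $\ell\circ g_*=\det(g)\,\ell$. The rest of Section 2 is unchanged, and it produces a class in $H^{ab}(\Gamma;\mathbb Z^{\det})$ with value $1$ on $u_*[\Lambda]$.

For $k\ge2$, take $(a,b)=(2k-1,1)$ and argue as in Section 3. The commuting automorphisms $x_i\mapsto x_{2k}x_i$, for $1\le i\le 2k-1$, then give a class in $H_{2k-1}(\mathrm{Aut}(F_{2k});\mathbb Q^{\det})$ with nonzero image in $H_{2k-1}(\mathrm{GL}_{2k}(\mathbb Z);\mathbb Q^{\det})$.
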